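\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bC}{{\mathbf C}}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Classifying spaces for projections of immersions along fibres of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct the classifying space of immersions, and of embeddings, into $P\times\R^l$ whose projection to $P$ has prescribed singularities. The construction works for every open contact invariant condition on jets if the projection has positive codimension; otherwise it works exactly when all folds are allowed. For Morin singularities we give a small model, and we find all the primes at which the rational splittings of Sz\H{u}cs and Terpai remain valid.
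\end{abstract}

\section{Introduction}

\begin{definition}
Fix integers $l\ge1$, $s\ge2$ and $k$ with $c=k+l\ge1$. Let $J$ be the space of $s$-jets of germs $q:(\R^l,0)\to(\R^c,0)$. The contact group $\cK$ acts on $J$ by $q\mapsto R\cdot(q\circ\psi)$, where $\psi$ is the jet of a diffeomorphism of $(\R^l,0)$ and $R$ is the jet of a map to $GL(c)$. A \emph{singularity condition} is a nonempty open $\cK$-invariant subset $\tau\subset J$.
\end{definition}

The jets of maximal rank form a dense orbit, so every $\tau$ contains them.

\begin{definition}
Let $g=(f,h):M^n\looparrowright P^{n+k}\times\R^l$ be an immersion. For $x\in M$ choose a submersion germ $\phi_x:(P\times\R^l,g(x))\to(\R^c,0)$ whose zero set is the branch of $g$ at $x$, and put
\begin{equation}\label{eq:q}
q_x=j^s\big(t\mapsto\phi_x(f(x),h(x)+t)\big).
\end{equation}
We call $g$ a \emph{$\tau$-immersion} if $q_x\in\tau$ for all $x$.
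\end{definition}

The orbit of $q_x$ does not depend on $\phi_x$, and it records the singularity of the projection $f$ at $x$. Indeed, the germ $(p,t)\mapsto(p,\phi_x(p,t))$ is an unfolding both of $f$ and of the germ in \eqref{eq:q}, so these two are contact equivalent after suspension.

\begin{definition}
Let $k=-d\le0$ and $0\le i\le(d+1)/2$. The \emph{folds of type $i$} are the jets in the orbit of $(t_1,\dots,t_{c-1},Q_i(t_c,\dots,t_l))$, where $Q_i$ is a nondegenerate quadratic form of index $i$ in $d+1$ variables.
\end{definition}

\begin{definition}
For $k\ge0$ and $0\le r<s$ let $\tau_r$ consist of the jets with local algebra $\R[t]/(t^{i+1})$, $i\le r$. A map whose germs are stable and have such local algebras is a \emph{$\Sigma^{1_r}$-map}. A $\Sigma^{1_r}$-map with unspecified $r$ is a \emph{Morin map}.
\end{definition}

Generic $\tau_r$-immersions and generic cobordisms between them project to $\Sigma^{1_r}$-maps \cite{Morin}, so stability can be ignored in cobordism questions.

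Fix a vector bundle $\xi$ of rank $c$ over a nonempty CW complex, and let $1\le m\le\infty$. For a manifold $P$ without boundary consider the $\tau$-immersions $g$ of closed manifolds into $P\times\R^l$ that have at most $m$-tuple points and are equipped with a bundle map $\nu_g\to\xi$. Cobordisms are immersions of the same kind into $(P\times[0,1])\times\R^l$, with compact source and cylindrical near the ends. The set of cobordism classes is denoted by $\Cob^\xi_{\tau,m}(P)$. Thus $m=1$ means embeddings and $m=\infty$ means all immersions. We look for a \emph{classifying space}, that is, a pointed space $X$ with $\Cob^\xi_{\tau,m}(P)=[P,X]_c$. The subscript refers to maps and homotopies with compact support.

Sz\H{u}cs and Terpai \cite{ST} found this space for $l=1$, $\tau=\tau_r$ and $m=\infty$, in which case the projections are called \emph{prim} maps. Their answer is $\Omega\Gamma T\zeta_S$, where $\Gamma=\Omega^\infty S^\infty$ and $T\zeta_S$ is the Thom space of the universal bundle $\gamma_{k+1}$ lifted to the sphere bundle $S((r+1)\gamma_{k+1})$. They placed this space in a fibration and showed that for cooriented maps the fibration splits rationally. Cs\'epai \cite{Cs} derived exact sequences from their theorem and made computations in small and large codimensions. In the limit $l=\infty$ the lift $h$ carries no information. There the classifying spaces were built by Rim\'anyi and Sz\H{u}cs \cite{RSz}, and described by Thom spectra in the work of Sz\H{u}cs \cite{Sz}, Ando \cite{Ando} and Sadykov \cite{Sad}. For finite $l$, projections without singularities were treated by Koschorke and Sanderson \cite{KS}, and hypersurfaces in $P\times\R$ by Katz \cite{Katz}. Eliashberg and Mishachev \cite{EM} proved related existence results for tangencies of fold type.

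Here we extend the theorem of \cite{ST} to all $l$, $k$, $\tau$ and $m$, under a hypothesis that is void for $k\ge1$ and that we show to be necessary for $k\le0$. The main tool is Vassiliev's $h$-principle \cite{Vas} in the form proved by Kupers \cite{Ku}; Vassiliev's principle was applied to a different cobordism problem by Madsen and Weiss \cite{MW}. We then specialize to Morin singularities, prim or not, and replace the rational splitting theorem of \cite{ST} by an answer at each prime.

\section{Construction of the classifying space of cobordisms of $\tau$-immersions}\label{section:results}

{\bf Notation:} Since $\tau$ is $GL(c)$-invariant, it defines a set $\tau(V)$ of jets $(\R^l,0)\to(V,0)$ for each $c$-dimensional vector space $V$. Let $\tau(\xi)$ be the total space of the resulting bundle with fibre $\tau$ (an unstable Kazarian space, see \cite{Sz}), and let $\zeta_\tau$ be the pullback of $\xi$ to $\tau(\xi)$. For a connected pointed space $X$ let $\Gamma_mX$ be the space of configurations of at most $m$ points of $\R^\infty$ with labels in $X$, where points labelled by the base point are deleted. Then $\Gamma_1X\simeq X$ and $\Gamma_\infty X\simeq\Gamma X$.

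A \emph{system of equations} for an immersion $g:M\looparrowright N$ is a smooth family of germs $\phi_x:(N,g(x))\to(\nu_x,0)$, where $\nu_x$ is the normal space at $x$, such that $\phi_x$ vanishes on the branch at $x$ and its differential is the quotient map. Such systems exist and form a convex set. For a $\tau$-immersion, formula \eqref{eq:q} therefore gives a homotopically unique section $q^\phi$ of $\tau(\nu_g)$, and hence a bundle map $\nu_g\to\zeta_\tau$. The Pontryagin--Thom construction now yields a natural map
$$
\theta:\Cob^\xi_{\tau,m}(P)\to[P,\Omega^l\Gamma_mT\zeta_\tau]_c .
$$

\begin{theorem}\label{thm:main}
The map $\theta$ is bijective for every $P$ if and only if either $k\ge1$, or $k\le0$ and $\tau$ contains the folds of all types. In these cases the classifying space is
$$\Omega^l\Gamma_mT\zeta_\tau.$$
\end{theorem}

For $l=1$ we have $\tau_r(\xi)\simeq S((r+1)\xi)$. So $m=\infty$ gives \cite[Theorem 1]{ST}, while $m=1$ shows that hyperplane projections of embeddings are classified by $\Omega T\zeta_S$. For another example take any $l$ and $\tau=J\setminus\{0\}$, which forbids the fibres $\{p\}\times\R^l$ to be tangent to $M$ to order $s$. Then $\tau(\xi)\simeq S(b\xi)$ with $b=\binom{l+s}{l}-1$, and for unoriented hypersurfaces the classifying space is $\Omega^l\Gamma_m\R P^b$.

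All proofs are given in Section \ref{section:proofs}, except for the ``only if'' part of Theorem \ref{thm:main}, which is in the Appendix.

\subsection{Morin projections}

Let $k\ge1$, $m=\infty$ and $G=O$ or $SO$, and let $\xi$ be the universal bundle over $BG(k+l)$. Write $X_{r,l}$ for the classifying space of $\tau_r$-immersions. We allow $r=\infty$ and $l=\infty$ by passing to direct limits. Thus $X_{r,1}$ classifies prim $\Sigma^{1_r}$-maps. The space $X_{r,\infty}$ classifies all $\Sigma^{1_r}$-maps (cooriented if $G=SO$), because every map and every cobordism lifts to an immersion for large $l$, relative to a given lift of the boundary.

For $G=O$ let $B_l=\R P^{l-1}\times BO(k+1)$, with tautological bundles $\lambda$ and $\gamma$. For $G=SO$ let $B_l$ be the double cover of this product formed by the orientations of $\lambda\oplus\gamma$. Let $\lambda^\perp$ be the complement of $\lambda$ in the trivial bundle $\varepsilon^l$, and put
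$$
E_r=\bigoplus_{i=1}^{r+1}\lambda^{\otimes i}\otimes\gamma .
$$
A point of the sphere bundle $S(E_0)$ is an isometric embedding of a fibre of $\lambda$ into a fibre of $\gamma$. The complements of these embeddings are classified by a map $\rho:S(E_0)\to BG(k)$, which up to homotopy is the projection $\R P^{l-1}\times BG(k)\to BG(k)$. Define
$$
K_{r,l}=S(E_r)\cup_\rho BG(k).
$$
The bundles $\lambda^\perp\oplus\gamma$ over $S(E_r)$ and $\varepsilon^l\oplus\gamma_k$ over $BG(k)$ agree over $S(E_0)$, so they form a bundle $\zeta_{r,l}$ over $K_{r,l}$.

\begin{theorem}\label{thm:morin}
We have $X_{r,l}\simeq\Omega^l\Gamma T\zeta_{r,l}$, and for $r<\infty$ there is a fibration
$$
X_{r,l}\to X_{\infty,l}\to Y_{r,l}=\Omega^l\Gamma T(\lambda^\perp\oplus\gamma\oplus E_r).
$$
For $l=\infty$ the same holds with the direct limits of these spaces.
\end{theorem}

For $l=1$ this is the fibration of \cite{ST}. The bundles $\lambda^{\otimes i}\otimes\gamma$ are the targets of the successive intrinsic derivatives, familiar from the work of Porteous and Kazarian on Thom polynomials of Morin maps; see \cite{CSzT}.

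\begin{theorem}\label{thm:split}
Let $G=SO$, $k\ge1$, $0\le r<\infty$ and $1\le l\le\infty$.
\begin{enumerate}[a)]
\item If $k$ is odd, then $X_{\infty,l}$ and $X_{r,l}\times Y_{r,l}$ are rationally equivalent. There is no prime $p$ for which their $p$-localizations are homotopy equivalent.
\item Let $k$ be even, and suppose that $r\ge1$, or $l$ is odd, or $l=\infty$. After inverting $2$ there is an equivalence of infinite loop spaces
$$X_{r,l}\simeq X_{\infty,l}\times\Omega Y_{r,l}.$$
The $2$-localizations of the two sides are not homotopy equivalent.
\item If $k$ and $l<\infty$ are even and $r=0$, then the two sides in $b)$ are not even rationally equivalent.
\end{enumerate}
\end{theorem}

The negative statements exclude all homotopy equivalences, whether or not they respect the fibration. The rational splittings for $l=1$ are \cite[Theorem 2]{ST}, and for $l=\infty$ the ranks of the cobordism groups were computed in \cite{Sz}. For prim maps, part $b)$ extends the rank computation of \cite{ST} to the odd torsion:

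\begin{cor}
Let $k\ge2$ be even. After tensoring with $\Z[1/2]$, the cobordism group of cooriented prim $\Sigma^{1_r}$-maps $M^n\to\R^{n+k}$ becomes isomorphic to
$$
\Big(\pi^s_{n+k+1}\big(T\gamma^{SO}_{k+1}\big)\oplus\pi^s_{n+k+2}\big(T((r+2)\gamma^{SO}_{k+1})\big)\Big)\otimes\Z[1/2].
$$
\end{cor}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:morin} and \ref{thm:split}}\label{section:proofs}

\subsection{The classifying space}

A \emph{formal $\tau$-immersion} is an immersion $g$ into $P\times\R^l$ with a bundle map $\nu_g\to\xi$ and an arbitrary section $q$ of $\tau(\nu_g)$. Equivalently, it is an immersion with a bundle map $\nu_g\to\zeta_\tau$. We use two known results. The first is due to Thom for $m=1$ and to Wells \cite{Wells} for $m=\infty$; for the general case see \cite[\S1]{KS}.

\begin{quoted}[Pontryagin--Thom]
Let $\zeta$ be a vector bundle of positive rank and $N$ a manifold without boundary. The cobordism classes of immersions of closed manifolds into $N$ with at most $m$-tuple points and with a bundle map $\nu\to\zeta$ correspond bijectively to $[N,\Gamma_mT\zeta]_c$.
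\end{quoted}

Hence the target of $\theta$ is the cobordism set of formal $\tau$-immersions with at most $m$-tuple points, and $\theta[g]=[g,q^\phi]$. The bound on multiple points and the condition $\tau$ are open, so all immersions and cobordisms may be taken self-transverse.

For the second result, let $Z$ be a manifold and let $\cJ$ be the manifold of $s$-jets at $0$ of maps $\R^l\to Z$. Let $\cD\subset\cJ$ be a closed stratified subset of codimension at least $l+2$, invariant under diffeomorphisms of $(\R^l,0)$. Let $z_0\in Z$ be a point whose constant jet is not in $\cD$. Denote by $\cF$ the space of smooth maps $D^l\to Z$ that equal $z_0$ near $\partial D^l$ and have no jet in $\cD$.

\begin{quoted}[{Vassiliev, Kupers \cite[\S1.2 and \S5]{Ku}}]
The jet extension $\cF\to\Omega^l(\cJ\setminus\cD)$ induces an isomorphism in integral homology.
\end{quoted}

The homotopical version in \cite{Ku} requires $\cD$ to be invariant under the diffeomorphisms of $Z$, and our $\cD$ will not be. For a constant boundary condition this requirement can be dropped.

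\begin{lemma}\label{lemma:weak}
The map $\cF\to\Omega^l(\cJ\setminus\cD)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Placing rescaled maps on two disjoint balls makes $\cF$ a homotopy associative $H$-space. Rescalings of $\R^l$ act on $\cJ\setminus\cD$ by maps that are pointed homotopic to the identity, so the jet extension is an $H$-map. It is bijective on $\pi_0$, being an isomorphism on $H_0$. Thus $\pi_0\cF$ is a group, and each component of $\cF$ is equivalent to the unit component. All components on both sides are therefore simple spaces, and a homology isomorphism of simple spaces is a weak equivalence.
\end{proof}

The next lemma is the main step. Its proof builds a suitable manifold $Z$ out of the given formal immersion.

\begin{lemma}\label{lemma:main}
Suppose that $\tau$ is semialgebraic and that $J\setminus\tau$ has codimension at least $2-k$. Let $Q$ be a manifold without boundary and let $(g,q)$ be a self-transverse formal $\tau$-immersion, where $g=(f,h):M\looparrowright Q\times\R^l$ with $f$ proper and $h$ bounded. Suppose that $q=q^\phi$ outside $f^{-1}(A)$ for a system of equations $\phi$ and a compact set $A\subset Q$.

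Then there is a formal cobordism from $(g,q)$ to a pair $(g',q^{\phi'})$ in which $g'$ is a $\tau$-immersion. It is proper over $Q\times[0,1]$ and cylindrical outside a compact subset of $Q$. If $g$ has at most $m$-tuple points, then so does the cobordism.
\end{lemma}

\begin{proof}
Put $N=Q\times\R^l$, and choose the unit of length so that $|h|<1$.

\emph{Step 1: the manifold $Z$.} Take an embedding $\epsilon:N\to\R^a$ and a smooth function $\chi:\R^l\to[0,1]$ that is $1$ for $|t|\le1$ and $0$ for $|t|\ge2$. We regard $\chi$ as a function on $N$ and define
$$
F:N\to\R\times\R^a,\qquad F(w)=\chi(w)\cdot(1,\epsilon(w)).
$$
This map embeds $N_0=\{\chi>0\}$ and sends the rest of $N$ to $0$. Let $x_0$ be the first coordinate of $\R\times\R^a$. Choose an open tubular neighbourhood $U$ of $F(N_0)$ with projection $\pi:U\to N_0$, $\pi\circ F=\mathrm{id}$, so thin that $x_0>\frac12\chi\circ\pi$ on $U$. Let
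$$
\iota:L=\{(z,x)\in U\times M:\pi(z)=g(x)\}\to U
$$
be the pullback of $g$, and put $Z=U\cup\{x_0<\frac12\}$ and $z_0=0$.

The map $\iota$ is proper over $U$ and misses $\{x_0<\frac12\}$. Hence $\iota:L\to Z$ is a proper self-transverse immersion, with the same multiplicities as $g$. Its normal bundle is pulled back from $\nu_g$, and $\phi_{(z,x)}=\phi_x\circ\pi$ is a system of equations for it. The map $F:N\to Z$ is transverse to $\iota$, and it pulls back $\iota$ with these equations to $(g,\phi)$.

\emph{Step 2: the forbidden jets.} Let $\cD$ consist of the jets $u\in\cJ$ for which there is a point $y\in L$ such that $\iota(y)$ is the target of $u$ and $\phi_y\circ u\notin\tau(\nu_y)$. This set is invariant under diffeomorphisms of the source, and it does not contain the constant jet at $z_0$.

Near any point of $Z$ there are coordinates in which the branches of $\iota$ are given by the vanishing of disjoint blocks of $c$ coordinates. In these coordinates $\cJ$ is an open subset of a product of Euclidean spaces that has one factor $\R^c\times J$ for each branch. The set $\cD$ consists of the points with at least one of these components in $\{0\}\times(J\setminus\tau)$. So $\cD$ is closed and has codimension at least $c+2-k=l+2$. The canonical Whitney stratification of the semialgebraic set $J\setminus\tau$ is finite and $\cK$-invariant \cite[Chapter I]{GWPL}. The product stratifications in the charts therefore fit together to a stratification of $\cD$, and Lemma \ref{lemma:weak} applies.

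\emph{Step 3: a family of jets.} For $w\in N$ let $u_0(w)$ be the $s$-jet of the translation $t\mapsto w+t$. We construct a smooth field $u(w)$ of $s$-jets $(\R^l,0)\to(N,w)$ such that
\begin{equation}\label{eq:u}
\phi_x\circ u(g(x))=q_x\qquad\text{for all }x\in M,
\end{equation}
and such that $u=u_0$ outside a compact subset of $Q\times\{|t|<1\}$.

Suppose that this has been done to order $i-1$. The $i$-jets over the chosen $(i-1)$-jet at $w$ form an affine space over $\Hom(S^i\R^l,T_wN)$. On this space, each $x\in g^{-1}(w)$ imposes by \eqref{eq:u} an affine equation whose linear part is induced by $T_wN\to\nu_x$. Self-transversality says that $T_wN\to\bigoplus_x\nu_x$ is onto. So if we extend the equations smoothly from the branches to a neighbourhood of $w$, we can solve them simultaneously there. Outside a compact subset of $Q\times\{|t|<1\}$ the field $u_0$ is a solution. A partition of unity combines the local solutions and completes the induction.

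Put $\widehat F(w)=F\circ u(w)\in\cJ$. For $y=(F(w),x)\in L$ we have $\phi_y\circ\widehat F(w)=q_x$, so $\widehat F$ avoids $\cD$. Let $D^l$ be the ball of radius $3$. Then $p\mapsto\widehat F(p,\cdot)$ is a map $Q\to\Omega^l(\cJ\setminus\cD)$. For $p$ outside a compact set its value is the jet extension of $F(p,\cdot)\in\cF$.

\emph{Step 4: the cobordism.} Apply Lemma \ref{lemma:weak} to this family over a large compact codimension $0$ submanifold of $Q$, relative to a collar of its boundary. We obtain a homotopy
$$
\widehat H:Q\times[0,1]\times D^l\to\cJ\setminus\cD
$$
from $\widehat F$ to the fibrewise jet extension of a family $F':Q\times D^l\to Z$ of elements of $\cF$. It is stationary on $\partial D^l$ and outside a compact subset of $Q$. Let $H$ be the composition of $\widehat H$ with the submersion $\cJ\to Z$. Since $\cJ\setminus\cD$ is open, we may take $F'$ and $\widehat H$ smooth, $\widehat H$ stationary near the ends, and $F'$ and $H$ transverse to $\iota$.

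Pull back $\iota$ by $H$. The result is an immersion into $Q\times[0,1]\times\operatorname{int}D^l$ that is proper over $Q\times[0,1]$. It inherits the $\xi$-structure and the bound on multiple points from $\iota$. The formula $(w,y)\mapsto\phi_y\circ\widehat H(w)$ makes it a formal $\tau$-immersion. Its initial end is $(g,q)$. At the other end the formal structure is $q^{\phi'}$ for the equations $\phi'_{(w,y)}=\phi_y\circ F'$, so that end is a $\tau$-immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, the ``if'' part]
Let $\tau_{\min}\subset\tau$ be the open set consisting of the jets of maximal rank and, if $k\le0$, of all folds. Its complement has codimension at least $2-k$. For $k\ge1$ this is clear. For $k=-d\le0$, the jets with one-dimensional cokernel have codimension $d+1$, degeneracy of their Hessian is one more condition, and the jets with larger cokernel have codimension at least $2(d+2)$.

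The set $\tau$ is the directed union of the singularity conditions $\tau_{\min}\cup\cK\cdot O$, where $O$ is a finite union of open balls in $\tau$. These are semialgebraic by the Tarski--Seidenberg theorem. Each formal $\tau$-immersion or cobordism with compact source belongs to one of them. We may therefore assume that $\tau$ satisfies the hypotheses of Lemma \ref{lemma:main}.

That lemma with $Q=P$ and $A=f(M)$ shows that $\theta$ is onto. Now suppose that two $\tau$-immersions are formally cobordant. Extend the formal cobordism by half-cylinders over $Q=P\times\R$ and apply the lemma again. We get a $\tau$-immersion into $Q\times\R^l$ that is unchanged outside a compact subset of $Q$. For large $R$, its part over $P\times[-R,R]$ is a cobordism between the two given $\tau$-immersions. So $\theta$ is injective.
\end{proof}

\subsection{The model for Morin projections}

We write $B^\alpha$ for the Thom spectrum of a virtual bundle $\alpha$ over $B$. Let $\nu=\zeta_{r,l}-\varepsilon^l$. Over $S(E_r)$ it is the pullback of $\gamma-\lambda$, which we also denote by $\nu$. Put
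$$
\bT_{r,l}=K_{r,l}^{\,\nu},\qquad\bC_{r,l}=B_l^{\,\nu+E_r}.
$$

\begin{proof}[Proof of Theorem \ref{thm:morin}]
First let $r$ and $l$ be finite. As a model of $BG(k)$ take the space of isometric embeddings of $\R^l$ into the fibres $V$ of $\xi$. As a model of $B_l$ take the space of triples $(V,\ell,A')$, where $\ell\subset\R^l$ is a line and $A':\ell^\perp\to V$ is an isometric embedding. The fibres of $\lambda$ and $\gamma$ are then $\ell$ and $C=(\im A')^\perp$. A point $a=(a_1,\dots,a_{r+1})$ of $E_r$ is a polynomial map $\ell\to C$ with homogeneous parts $a_i$. It defines the jet
$$
q_a(t+w)=a(t)+A'w,\qquad t\in\ell,\ w\in\ell^\perp .
$$
If $a\ne0$, then $q_a\in\tau_r(V)$. If $a\in S(E_0)$, then $q_a$ is the isometric embedding $\rho(a)$. We obtain a map $\kappa:K_{r,l}\to\tau_r(\xi)$ with $\kappa^*\zeta_{\tau_r}=\zeta_{r,l}$, and we claim that it is a weak equivalence.

Let $A$ denote the linear part of a jet $q$. Cover $\tau_r(\xi)$ by the open set $O_0$ where $A$ is injective and the open set $O_1$ where the least eigenvalue of $A^*A$ is simple. The inclusion $BG(k)\subset O_0$ is a homotopy equivalence.

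Whenever the least eigenvalue is simple, let $\ell$ be its eigenline, $A'=A|_{\ell^\perp}$ and $C=(\im A')^\perp$. Then $A'$ is injective and $A(\ell)\subset C$. Write $q=(q',q'')$ according to $V=\im A'\oplus C$. The equation $q'(t+w)=0$ has a unique solution $w=w(t)=O(t^2)$, and the local algebra of $q$ is that of the curve
$$
t\mapsto q''(t+w(t))=a_1(t)+a_2(t)+\cdots .
$$
Thus $q\in\tau_r(V)$ exactly when $(a_1,\dots,a_{r+1})\ne0$. The term $a_i$ is the degree $i$ part of $q''|_\ell$ plus an expression in the terms of $q$ of degree less than $i$. So we may use $a_1,\dots,a_{r+1}$ as coordinates in place of the corresponding parts of $q''|_\ell$. In these coordinates $O_1$ is described by the conditions that $A'$ is injective, that $(a_1,\dots,a_{r+1})\ne0$, and that $|a_1|$ is less than all singular values of $A'$. The remaining coefficients are free. The subset $O_0\cap O_1$ is given by $a_1\ne0$. It follows that $a\mapsto q_{a/2}$ defines homotopy equivalences
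$$S(E_r)\to O_1\qquad\text{and}\qquad S(E_0)\to O_0\cap O_1.$$
Replace $K_{r,l}$ by the double mapping cylinder $S(E_r)\cup (S(E_0)\times[\frac12,1])\cup BG(k)$. Then $\kappa$ is homotopic to the map given on the three parts by $a\mapsto q_{a/2}$, by $(a,\sigma)\mapsto q_{\sigma a}$ and by the inclusion. This is a map of homotopy pushouts that is an equivalence on each piece, which proves the claim.

By Theorem \ref{thm:main} we get $X_{r,l}\simeq\Omega^\infty\bT_{r,l}$. The maps $\kappa$ commute with increasing $r$ and $s$. They also commute with the suspension $q\mapsto q\times\mathrm{id}_\R$, which corresponds to $g\mapsto(g,0)$. Hence the equivalence passes to $r=\infty$ and to $l=\infty$.

Finally, $S(E_\infty)\to B_l$ is a homotopy equivalence. By excision, $\bT_{\infty,l}/\bT_{r,l}$ is the cofibre of $S(E_r)^\nu\to B_l^\nu$. This gives a cofibration
\begin{equation}\label{eq:cof}
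\bT_{r,l}\to\bT_{\infty,l}\to\bC_{r,l},
\end{equation}
and $\Omega^\infty$ turns it into the stated fibration.
\end{proof}

The cofibration \eqref{eq:cof} is natural in $l$. Its construction has two further consequences.
\begin{enumerate}[(i)]
\item For $r\le r'$ the collapse $\bC_{r,l}\to\bC_{r',l}$ is induced by the inclusion $E_r\subset E_{r'}$.
\item The composition $B_l^\nu\simeq S(E_\infty)^\nu\to\bT_{\infty,l}\to\bC_{r,l}$ is induced by the zero section of $E_r$. Since the fibre of $\rho$ is $\R P^{l-1}$, the map $B_l^\nu\to\bT_{\infty,l}$ is an equivalence for $l=1$. If $l$ is odd or infinite, it is an equivalence after inverting $2$.
\end{enumerate}

\subsection{The splitting}

\begin{lemma}\label{lemma:odd}
If $W$ is a vector bundle of odd rank over $B$, then the map $z:B^\alpha\to B^{\alpha+W}$ induced by the zero section is null-homotopic after inverting $2$.
\end{lemma}

\begin{proof}
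Multiplication by $-1$ in $W$ gives a self-map $\sigma$ of $B^{\alpha+W}$ with $\sigma z=z$. It reverses the (twisted) Thom class, so $1-\sigma$ acts on homology as multiplication by $2$. Hence $1-\sigma$ becomes an equivalence when $2$ is inverted, while $(1-\sigma)z=0$.
\end{proof}

\begin{lemma}\label{lemma:serre}
Let $F\to E\to B$ be a fibration of connected spaces of finite type, with $\pi_1B$ acting trivially on $H^*(F;\F_p)$. If $E$ and $F\times B$ have the same mod $p$ Betti numbers, then $H^*(B;\F_p)\to H^*(E;\F_p)$ is injective.
\end{lemma}

\begin{proof}
The Serre spectral sequence degenerates, by counting dimensions.
\end{proof}

This lemma applies both to $X_{r,l}\to X_{\infty,l}\to Y_{r,l}$ and to $\Omega Y_{r,l}\to X_{r,l}\to X_{\infty,l}$. Indeed, all these spaces are connected and of finite type, $Y_{r,l}$ is simply connected, and the second fibration is pulled back from $Y_{r,l}$.

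A class $x\in H^*(\mathbf E;\F_p)$ of a spectrum $\mathbf E$ defines a class $\overline x\in H^*(\Omega^\infty\mathbf E;\F_p)$. This assignment is natural and commutes with the Steenrod operations.

\begin{lemma}\label{lemma:browder}
Let $T$ be a simply connected complex of finite type. Suppose that $x\in\widetilde H^n(T;\F_p)$ is not a $p$-th power and that $n\not\equiv2\pmod{2p}$. Then the desuspension of $x$ defines a nonzero class in $H^{n-1}(\Omega\Gamma T;\F_p)$.
\end{lemma}

\begin{proof}
The class $\overline x\in H^n(\Gamma T;\F_p)$ is primitive and restricts to $x$ on $T$. A decomposable primitive element of a connected commutative Hopf algebra over $\F_p$ is a $p$-th power \cite[Proposition 4.21]{MM}, so $\overline x$ is indecomposable. For a simply connected $H$-space of finite type, the cohomology suspension is injective on the module of indecomposables in degrees $n\not\equiv2\pmod{2p}$ \cite[Theorem 5.14]{Br}. The class in question is the cohomology suspension of $\overline x$.
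\end{proof}

From now on $G=SO$. We use coefficients $\F_p$, where either $p=2$ or $k$ is odd. Let $v_1$ be the Thom class of $\bT_{\infty,l}$. For $b\ge2$ let $u_b$ be the Thom class of $\bC_{b-2,l}$, and let $v_b$ be its image in $H^*(\bT_{\infty,l})$. If $p$ is odd we only use odd $b$. Then $E_{b-2}$ is a multiple of $\gamma\oplus(\lambda\otimes\gamma)$, which is orientable because $k$ is odd, so $u_b$ exists. The degree of $v_b$ is $b(k+1)-1$.

For $l=1$ the spectra $\bT_{\infty,1}$ and $\bC_{r,1}$ are the desuspensions of $T\gamma$ and $T((r+2)\gamma)$ over $BSO(k+1)$. The Euler class $e$ of $\gamma$ is a nonzero element of the polynomial ring $H^*(BSO(k+1))$. The reduced cohomology rings of the two Thom spaces are therefore the ideals $(e)$ and $(e^{r+2})$, and $v_b$ corresponds to $\pm e^b$.

\begin{lemma}\label{lemma:vanish}
If $k$ is odd and $b=p^j$ with $j\ge0$, then $\overline{v_{pb}}=0$ in $H^*(X_{\infty,l};\F_p)$.
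\end{lemma}

\begin{proof}
Put $n=b(k+1)$. Let $\mathcal P=Sq^n$ if $p=2$ and $\mathcal P=P^{n/2}$ otherwise. This operation vanishes on the classes of degree $n-1$ of any space. So it is enough to prove that $\mathcal Pv_b=\pm v_{pb}$, and by naturality we may take $l=\infty$. For $l=1$ the identity holds, since $\mathcal P(e^b)=e^{pb}$.

Let $p$ be odd. Up to homotopy, $B_1\to B_\infty$ is the double cover $BSO(k+1)\to BO(k+1)$. By (ii), the restriction $H^*(\bT_{\infty,\infty})\to H^*(\bT_{\infty,1})$ is then injective, and the identity follows.

Let $p=2$ and $b=1$. The class $Sq^{k+1}v_1$ vanishes on $\bT_{0,l}=BSO(k)^{\gamma_k}$, so it comes from $H^{2k+1}(\bC_{0,l})=\{0,u_2\}$. Its restriction to $l=1$ is nonzero, so it equals $v_2$.

Let $p=2$ and $b\ge2$. The bundle $W=\gamma\oplus E_{b-2}=\frac b2(\gamma\oplus(\lambda\otimes\gamma))$ has rank $n$. It satisfies $W\otimes\lambda\cong W$ and $E_{2b-2}=E_{b-2}\oplus W$. We have $Sq^nu_b=w_n(W-\lambda)u_b$, and
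$$
w_n(W-\lambda)=\sum_{i=0}^nw_i(W)\,w_1(\lambda)^{n-i}=w_n(W\otimes\lambda)=w_n(W).
$$
By (i), $w_n(W)u_b$ is the pullback of $u_{2b}$. Hence $Sq^nv_b=v_{2b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:split}]
{\it a)} We begin with rational coefficients. The ring $H^*(BSO(k))$ is generated by the Pontryagin classes of $\nu$, so $H^*(\bT_{\infty,l})\to H^*(\bT_{0,l})$ is onto. Hence $H^*(\bC_{0,l})\to H^*(\bT_{\infty,l})$ is injective. The map $H^*(\bC_{r,l})\to H^*(\bC_{0,l})$ is injective too: pulling back to the double cover $S^{l-1}\times BSO(k+1)$ of $B_l$ is injective, and there the map is multiplication by $e^r$. So the cohomology sequence of \eqref{eq:cof} is short exact, and \eqref{eq:cof} splits rationally.

Now fix a prime $p$ and choose $b=p^j$ with $b<r+2\le pb$. Let $y\in H^*(\bC_{r,l};\F_p)$ be the pullback of $u_{pb}$. For $l=1$ it corresponds to $\pm e^{pb}\in(e^{r+2})$. This is not a $p$-th power in that ideal, because $b<r+2$, and its degree is divisible by $2p$. By Lemma \ref{lemma:browder}, $\overline y$ is nonzero on $Y_{r,1}$, and hence on $Y_{r,l}$. Its image in $H^*(X_{\infty,l};\F_p)$ is $\overline{v_{pb}}$, which is zero by Lemma \ref{lemma:vanish}. By Lemma \ref{lemma:serre}, the spaces $X_{\infty,l}$ and $X_{r,l}\times Y_{r,l}$ have different mod $p$ Betti numbers.

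{\it b)} If $r\ge1$, then $\bT_{\infty,l}\to\bC_{r,l}$ factors through $\bC_{0,l}\to\bC_{1,l}$. By (i), the latter map is induced by the zero section of $\gamma$. If $r=0$ and $l$ is odd or infinite, then after inverting $2$ the map $\bT_{\infty,l}\to\bC_{0,l}$ is induced by the zero section of $\lambda\otimes\gamma$, by (ii). Both bundles have odd rank. By Lemma \ref{lemma:odd}, the second map of \eqref{eq:cof} is null after inverting $2$. Then $\bT_{r,l}\simeq\bT_{\infty,l}\vee\Sigma^{-1}\bC_{r,l}$, and we apply $\Omega^\infty$.

For the prime $2$ choose an odd $b\ge r+2$. The class $e^b=w_{k+1}^b$ is nonzero and has odd degree. By Lemma \ref{lemma:browder}, $\overline{v_b}$ is nonzero on $X_{\infty,1}$, and hence on $X_{\infty,l}$. It vanishes on $X_{r,l}$, because $v_b$ comes from $\bC_{r,l}$. By Lemma \ref{lemma:serre}, the spaces $X_{r,l}$ and $X_{\infty,l}\times\Omega Y_{r,l}$ have different mod $2$ Betti numbers.

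{\it c)} We use rational coefficients. Suppose that the two sides are rationally equivalent. Counting ranks in the homotopy sequence of the fibration shows that $\pi_*(X_{0,l})\to\pi_*(X_{\infty,l})$ is rationally onto. Hence $H^*(K_{\infty,l})\to H^*(BSO(k))$ is injective. The Mayer--Vietoris sequence of $K_{\infty,l}$ then shows that
$$
H^*(B_l)\oplus H^*(BSO(k))\to H^*(\R P^{l-1}\times BSO(k))\cong H^*(S^{l-1}\times BSO(k))
$$
is onto. But the first summand maps through $H^*(S^{l-1}\times BSO(k+1))$. So the product of the generator of $H^{l-1}(S^{l-1})$ with the Euler class of $\gamma_k$ is not in the image, a contradiction.
\end{proof}

\section{Appendix: The necessity of folds}

We prove the ``only if'' part of Theorem \ref{thm:main}. Let $k=-d\le0$, and suppose that $\tau$ omits the folds of type $i$ but that $\theta$ is bijective for all $P$.

First let $P$ be a point. Any closed hypersurface $M\subset\R^{d+1}\subset\R^l$ has trivial normal bundle, so it represents an element of $\Cob^\xi_{\tau,m}(P)$. Under $\theta$, placing manifolds side by side corresponds to the group operation of $\pi_l(\Gamma_mT\zeta_\tau)$. So there is an $M'$ such that $M\sqcup M'$ is null-cobordant. After a perturbation, the projection of the cobordism to $[0,1]$ is a Morse function with distinct critical values and with no critical points of index $i$ or $d+1-i$. In three cases this is impossible for a suitable $M$.

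\begin{itemize}
\item If $i=0$, take $M=S^d$. Without a local extremum, a nonempty level cannot become empty.
\item If $i=1$ and $d=2$, take a torus. The only surgeries are births and deaths of spheres, so the torus persists.
\item Let $i\ge2$. If $W$ is one of the elementary cobordisms and $M_0$ is either of its ends, then $H_i(W,M_0)=0$ and $H_{i-1}(W,M_0)$ is free. So the torsion subgroup of $H_{i-1}$ is the same for all regular levels. Let $M$ be the boundary of a tubular neighbourhood of $\R P^2\times S^{i-2}\subset\R^{i+2}$ in $\R^{d+1}$. By the Mayer--Vietoris sequence, $H_{i-1}(M)$ contains $H_{i-1}(\R P^2\times S^{i-2})$, which has $2$-torsion. Hence no level is empty.
\end{itemize}

It remains to treat the case where $i=1$ is the only omitted type and $d=1$ or $d\ge3$. We show that $\theta$ is not onto for $P=\R$.

The set $\Delta$ of folds of type $0$ is closed in $\tau$. To see this, let $q\in\overline\Delta\setminus\Delta$ have linear part $A$ and quadratic part $H$. Passing to the limit, we find a $(d+1)$-dimensional subspace $K\subset\ker A$ and a covector $\eta\ne0$ with $\eta A=0$ such that $\eta H|_K$ is positive semidefinite. We may assume that this form is degenerate. Otherwise $q\notin\Delta$ forces the cokernel of $A$ to have dimension at least $2$, and we rotate $\eta$ towards $-\eta$, keeping $\eta A=0$, until the form first degenerates. Now an arbitrarily small perturbation makes $\ker A=K$ and $\im A=\ker\eta$, and makes $\eta H|_K$ nondegenerate of index $1$. So $q$ is a limit of folds of type $1$, and $q\notin\tau$.

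At a point of $\Delta(\xi)$ let $K$ and $C$ be the kernel and the cokernel of the linear part. Orient the line $C$ so that the Hessian $K\to C$ is positive. The normal space of $\Delta$ is $\Hom(K,C)\cong K$, and the fibre of $\xi$ is $K^\perp\oplus C$. Their sum is thus identified with $\R^l\oplus\R$. Collapsing onto a neighbourhood of $\Delta(\xi)$ gives a map $T\zeta_\tau\to S^{l+1}$, and hence an integer cobordism invariant $\mu$ of formal $\tau$-immersions $(g,q)$ into $\R\times\R^l$. For $q$ transverse to $\Delta$, it counts the points $x\in q^{-1}(\Delta)$ with the signs of the isomorphisms
$$
\R\times\R^l\cong T_xM\oplus\nu_x\to\Hom(K,C)\oplus K^\perp\oplus C\cong\R^l\oplus\R .
$$

Let $g=(f,h)$ be a $\tau$-immersion, with $f$ a Morse function. The counted points are the local extrema of $f$. At such a point $T_xM=K$, and the map $T_xM\to\Hom(K,C)\cong K$ is the positive definite Hessian. The sign therefore depends only on the orientation of $C=\R$, and it is opposite at minima and at maxima. As the indices $1$ and $d$ do not occur, the number of components of a level changes only at extrema. So there are as many minima as maxima, and $\mu$ vanishes on the image of $\theta$.

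Now take the round sphere $S^{d+1}\subset\R\times\R^{d+1}\subset\R\times\R^l$, and alter only the quadratic terms of $q^\phi$, near the maximum point. Away from the two poles the jets keep maximal rank, so they stay in $\tau$. If $d\ge3$, make the jet at the maximum a fold of type $2$. Then $\mu=\pm1$. If $d=1$, replace the Hessian at the maximum by its negative. This reverses the orientation of $C$ and multiplies the identification $\Hom(K,C)\cong K$ by $-1$. As $\dim K=2$, the sign of the point changes, and $\mu=\pm2$. In both cases we have found a class outside the image of $\theta$. \qed

\end{document}
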